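\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat K}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Divergence of the vortex sheet method]{Divergence of Chorin's vortex sheet method and a convergent rank-based replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

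\begin{document}

\begin{abstract}
Chorin's vortex sheet method (1978) approximates the Prandtl boundary layer equations by interacting random walks. We prove that it can fail to converge even for analytic, strictly monotone flows, where the equations are well posed. For an explicit shear flow and independently sampled initial sheets of length $h$ and strength $1/n$, the maximal velocity error reaches order one at time $h\log n/(2\lambda)$, to leading order, where $\lambda$ is the growth rate of a spurious mode. This happens for every polynomial choice of the numerical parameters that obeys the CFL condition, and even with stretched exponentially many sheets. We then replace the advection step by a rule acting on the gaps between ranked sheets. The new method converges at first order and at polynomial cost to every regular monotone solution with constant outer flow.
\end{abstract}

\maketitle

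\section{Introduction}

This paper is about a system of random particles (``vortex sheets'') designed to approximate the Prandtl equations
\begin{equation}\label{prandtl}
u_t+uu_x+vu_y=u_{yy},\quad u_x+v_y=0,\quad u|_{y=0}=v|_{y=0}=0,\quad \lim_{y\to\infty}u=1,
\end{equation}
where $x\in\T=\rr/\zz$ and $y\ge0$. Its parameters are a sheet length $h=1/L$ and a sheet strength $1/n$, with integers $L$ and $n$, and a time step $\Delta t=\delta h$. Sheets with centers $(x_j,y_j)$ and signs $\sigma_j=\pm1$ induce the velocity
\begin{equation}\label{velocity}
\begin{split}
\tilde u(x,y)&=1-\frac1n\sum_j\sigma_j\,b\Big(\frac{x-x_j}{h}\Big)\one_{\{y_j\ge y\}},\\
\tilde v(x,y)&=-\frac1h\int_0^y\big(\tilde u(x+h/2,y')-\tilde u(x-h/2,y')\big)\dd y',
\end{split}
\end{equation}
where $b(X)=(1-|X|)_+$ and horizontal differences are taken on the circle. One time step consists of three operations.
\begin{enumerate}[(i)]
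\item Every sheet is moved by $\Delta t\,(\tilde u,\tilde v)(x_j,y_j)$.
\item At each grid point $ih$ one computes the slip $s_i=1-\frac1n\sum_j\sigma_jb(i-x_j/h)$ and creates $\lfloor n|s_i|\rfloor$ sheets at $(ih,0)$ with the sign of $s_i$.
\item Every height $y_j$ is replaced by $|y_j+G_j|$, where the $G_j$ are independent centered Gaussian variables of variance $2\Delta t$.
\end{enumerate}
When all signs are positive, the horizontal speed of a sheet is essentially its \textit{rank} by height among the nearby sheets, divided by $n$.

\medskip

This is the vortex sheet method of \textsc{Chorin} \cite{Ch2}, in the form studied by \textsc{Puckett} \cite{Pu}. It serves as a boundary layer solver and as the device that enforces the no-slip condition in random vortex computations of viscous flow (see \cite{Ch1}, \cite{BP}, \cite{CK}). \textsc{Puckett} proved that (ii) and (iii) together are consistent with the heat equation, and found numerically that the full method converges for Blasius flow. To our knowledge, it has remained undecided whether the method converges for regular solutions of \eqref{prandtl}. The natural setting for the question is the monotone class $u_y>0$. There the equations are well posed by the work of \textsc{Oleinik} (see \cite{OS}, and also \cite{AWXY}, \cite{MW}), whereas the linearization at a non-monotone shear flow can be ill posed \cite{GD}.

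\medskip

Convergence is known for several related methods. \textsc{Goodman} \cite{Go} and \textsc{Long} \cite{Lo} treated the random vortex method in the plane, and \textsc{Hald} \cite{Ha} a one-dimensional model with creation of vorticity. Rank-based particle methods for the Burgers equation were analyzed by \textsc{Roberts} \cite{Ro} and by \textsc{Bossy} and \textsc{Talay} \cite{BT}. For rank-dependent drift and volatility on the line, \textsc{Kolli} and \textsc{Shkolnikov} \cite{KS} obtained the rate $n^{-1/2}$ and showed that the fluctuations obey a linearized equation. These arguments do not cover \eqref{velocity}, because $\tilde v$ loses a derivative in $x$ and Gronwall's lemma produces a factor of at least $e^{t/h}$. For the equations \eqref{prandtl}, monotonicity removes this loss by an exact cancellation. We show that the averaging in \eqref{velocity} destroys the cancellation.

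\medskip

Consider the odd, analytic and strictly increasing profiles
\begin{equation}\label{profile}
U(y)=\tfrac12\big(\tanh(y-H)+\tanh(y+H)\big),\quad H>0.
\end{equation}
The solution of \eqref{prandtl} with initial value $U$ is the shear flow with $v=0$ and $u(t,\cdot)=e^{t\partial_y^2}U$.

\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item The method starts from $N=nL$ positive sheets whose centers are i.i.d.\ with density $U'(y)$ on $\T\times[0,\infty)$.
\item The parameters $n$ and $\delta$ depend on $h$ in such a way that $0<\delta\le1$ (the CFL condition) and
\begin{equation}\label{regime}
\Lambda:=\log(n/\Delta t)\le\min(n,1/h)^\kappa.
\end{equation}
\end{enumerate}
\end{assumption}

Part (a) makes $\tilde u$ unbiased at time zero. For any $\kappa>0$ and small $h$, condition \eqref{regime} holds whenever $n$ and $1/\Delta t$ lie between two positive powers of $1/h$. It also holds for $\Delta t=h$ and $n=\lfloor\exp(h^{-\kappa/2})\rfloor$. In our main theorem, $\lambda(\delta)$ is the growth rate defined in \eqref{deflambda} below. It lies between two positive constants that depend only on $H$.

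\begin{theorem}\label{thm:div}
For every sufficiently large $H$ there are $\epsilon,\kappa>0$ and $C<\infty$ with the following property. Let Assumption \ref{asmp} hold, and let $T_\epsilon$ be the first multiple of $\Delta t$ at which $\sup_{x,y}|\tilde u-u|\ge\epsilon$. Then, with probability tending to one as $h\to0$,
\begin{equation}\label{breakdown}
\Big|T_\epsilon-\frac{h\log n}{2\lambda(\delta)}\Big|\le Ch\log\Lambda
\end{equation}
and
\begin{equation}\label{L1}
\max_{t\le T_\epsilon}\|\tilde u(t)-u(t)\|_{L^1(\T\times[0,\infty))}\ge\Lambda^{-C}.
\end{equation}
In particular, $T_\epsilon\to0$ in probability, and there is no $T>0$ for which $\tilde u\to u$ uniformly on $[0,T]\times\T\times[0,\infty)$ in probability.
\end{theorem}

\begin{rmk}
For polynomial parameters, \eqref{L1} excludes every algebraic rate of convergence in $L^\infty_tL^1_{x,y}$. The constants are uniform as $\delta\to0$, so the explicit time stepping is not the cause of the failure.
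\end{rmk}

\begin{rmk}
The theorem concerns errors measured uniformly in time. We make no claim about fixed times after $T_\epsilon$, about initial sheets placed exactly above the grid points, or about the Blasius flow computed in \cite{Pu}.
\end{rmk}

Our second result is that a different advection step restores convergence. The \textit{rank-based method} uses $\Delta t=h$ and keeps $n$ positive sheets above each grid point $ih$. Their initial heights are independent with distribution function $u(0,ih,\cdot)$. Denote the ordered heights by $y_{i,1}\le\dots\le y_{i,n}$ and put $y_{i,0}=0$. In one step, the gaps $g_{i,j}=y_{i,j+1}-y_{i,j}$ are replaced simultaneously by
\begin{equation}\label{gaprule}
\Big(1-\frac jn\Big)g_{i,j}+\frac jn\,g_{i-1,j},\quad 0\le j<n,
\end{equation}
and then (iii) is applied. Thus the fluid between two consecutive sheets travels at the speed given by their rank. No sheets are created, and $\tilde u$ is still defined by \eqref{velocity}.

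\medskip

For a classical solution of \eqref{prandtl} on $[0,T]$ with $u_y>0$, define the shear in Crocco variables by $\omega(t,x,u(t,x,y))=u_y(t,x,y)$. We call the solution \textit{regular monotone} if $\omega(t,x,a)$ is $C^1$ in $t$ and $C^2$ in $(x,a)$ on $[0,T]\times\T\times[0,1)$, its first two derivatives in $(x,a)$ are bounded, and $\omega/(1-a)$ lies between two positive constants. Bounds of this kind underlie the existence theory in \cite[Chapter 4]{OS} and \cite{LWY}.

\begin{theorem}\label{thm:conv}
Let $u$ be a regular monotone solution on $[0,T]$. There is a $C<\infty$ such that the rank-based method with $n=h^{-10}$ satisfies
\[
\max_{mh\le T}\,\max_i\,\sup_{y\ge0}\big|\tilde u(mh,ih,y)-u(mh,ih,y)\big|\le Ch
\]
with probability tending to one as $h\to0$.
\end{theorem}

\begin{rmk}
The exponent $10$ has not been optimized. The flows of Theorem \ref{thm:div} are regular monotone for every $T$. Indeed, $1-U=c_He^{-2y}+O(e^{-4y})$ on all of $\rr$, so $1-u=c_He^{4t-2y}+O(e^{-4y})$, and both expansions can be differentiated. Hence $\omega$ is comparable to $1-a$, and $\omega_{aa}=(u_yu_{yyy}-u_{yy}^2)/u_y^3$ is bounded.
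\end{rmk}

Section \ref{sec:prelim} introduces the linearized method and a system of independent sheets, and Section \ref{sec:modes} constructs the unstable mode. In Section \ref{sec:coupling} we compare the true sheets with independent ones driven by the same noise. As in \cite{KS}, the Lipschitz continuity of the limiting distribution function compensates for the discontinuity of the interaction. Here the comparison must also identify the linear part of the error up to a superlinear remainder. Section \ref{sec:time} proves Theorem \ref{thm:div} by a bootstrap of the kind used for nonlinear instability in \cite{GS} and \cite{Gr}; see \cite{HN} for logarithmic breakdown times in mean field limits. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv}. That proof uses Oleinik's maximum principle in Crocco variables, in which the rank-based method resembles the viscous splitting of \textsc{Xin} and \textsc{Zhang} \cite{XZ}.

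\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:time} we use the variables $X=x/h\in\rr/L\zz$ and $\tau=t/h$. All times belong to $\delta\zz$. In Sections \ref{sec:prelim}, \ref{sec:coupling} and \ref{sec:time}, the constants $c,C$ depend only on $H$, and $h$ is small. Condition \eqref{regime} forces $n\to\infty$. Finitely many times we need a power of $\Lambda$ to be much smaller than a positive power of $\min(n,1/h)$, with exponents that depend only on $H$. These requirements determine $\kappa$. For $t\le1$ and $y\ge0$ we have
\begin{equation}\label{heat}
1-u+u_y+|u_{yy}|\le Ce^{-y},\qquad |u-U|+|u_y-U'|\le Cte^{-y}.
\end{equation}

\subsection{The linearized method and its spectrum}

A \textit{field} is a function $g(X,y)$, continuous in $X$ and Borel in $y\ge0$, for which $\|g\|:=\sup(1+y)^2|g|$ is finite. We also write $\|g\|_2^2=L^{-1}\iint|g|^2\dd X\dd y$, so that $\|g\|_2\le\|g\|$. Set
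\[
Vg(X,y)=-\int_0^y\big(g(X+\tfrac12,y')-g(X-\tfrac12,y')\big)\dd y',\qquad S_rg(X,y)=g(X-rU(y),y).
\]
Operation (i) moves a sheet by $\delta(\tilde u,V(\tilde u-u))$. For a sequence of fields $g=(g(\tau))$ that vanishes for $\tau<0$, define
\begin{gather}
\eta_g(\tau)=\delta\sum_{s<\tau}S_{\tau-s}Vg(s),\qquad
\xi_g(\tau)=\delta\sum_{s<\tau}S_{\tau-s}\big(g(s)+U'\eta_g(s)\big),\label{xieta}\\
\K g(\tau)=b'*\int_y^\infty\xi_g(\tau)\,U'\dd y'-U'\,b*\eta_g(\tau),\label{defK}
\end{gather}
where $*$ is convolution in $X$. The pair $(\xi_g,\eta_g)$ is the first order displacement caused by a velocity error $g$, and $\K g$ is the resulting change of $\tilde u$. Since $U'\le Ce^{-y}$,
\begin{equation}\label{Kbound}
\|\K g(\tau)\|\le C\delta\sum_{s<\tau}(1+\tau-s)\int_0^\infty e^{-y/2}\sup_X|g(s,X,y)|\dd y.
\end{equation}

For $k\in2\pi\zz/L$, let $g_k=L^{-1}\int_0^Le^{-\ii kX}g\dd X$ and $\hat g(k,z)=\delta\sum_\tau e^{-z\tau}g_k(\tau)$. Then $\widehat{\K g}=\hK\hat g$, where $\hK=\hK(k,z)$ acts on $L^2(0,\infty)$ by
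\begin{equation}\label{symbol}
\hK g=\hat b(k)\Big(\ii k\int_y^\infty R\,(g+U'Rv)\,U'\dd y'-U'Rv\Big),\qquad v=-2\ii\sin(k/2)\int_0^yg,
\end{equation}
with
\[
\hat b(k)=\Big(\frac{\sin(k/2)}{k/2}\Big)^2,\qquad R(y)=\frac{\delta}{e^{\delta(z+\ii kU(y))}-1}.
\]
We use \eqref{symbol} for all $k\in\rr$, $\re z>0$ and $\delta\in[0,1]$, putting $R=(z+\ii kU)^{-1}$ if $\delta=0$. The operator $\hK$ is Hilbert--Schmidt. In that norm it is jointly continuous in $(\delta,k,z)$ and analytic in $z$. It has period $2\pi\ii/\delta$ in $z$. Let $\Sigma(\delta,k)$ be the set of $z$ for which $I-\hK(k,z)$ is not invertible, and let
\begin{equation}\label{deflambda}
\lambda=\lambda(\delta)=\sup\{\re z:\ z\in\Sigma(\delta,k),\ k\in\rr\}.
\end{equation}

\begin{proposition}\label{prop:mode}
If $H$ is large enough, then $\lambda_0:=\inf_{0\le\delta\le1}\lambda(\delta)>0$.
\end{proposition}

The proof, given in Section \ref{sec:modes}, uses only \eqref{symbol}. We fix such an $H$.

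\begin{lemma}\label{lem:res}
There is a $q\in\mathbb N$ such that the following holds for $\delta\in[0,1]$, $k\in\rr$ and $\re z\ge\lambda_0/4$.
\begin{enumerate}[(a)]
\item If $\delta|\im z|\le\pi$, the integral kernel of $\hK$ and its derivatives in $(k,z)$ up to order four are bounded by $Ce^{-(y+y')/2}(1+|k|+|z|)^{-1}$.
\item The points of $\Sigma(\delta,k)$ in this half-plane have at most $q$ distinct real parts, and
\[
\|(I-\hK(k,z))^{-1}\|_{L^2\to L^2}\le C\big(1+\operatorname{dist}(z,\Sigma(\delta,k))^{-q}\big).
\]
\end{enumerate}
In particular, $\lambda\le C$ and the supremum in \eqref{deflambda} is attained.
\end{lemma}

\noindent\textbf{Proof.} We have $|R|\le1/\re z$. If $|k|\le|\im z|/2$ and $\delta|\im z|\le\pi$, then also $|R|\le C/|\im z|$. Hence $|R|\le C(1+|k|)/(1+|k|+|z|)$ in the situation of (a). The derivatives of $R$ obey the same bound, because $\partial_zR=-R^2-\delta R$ and $\partial_kR=\ii U\partial_zR$. The functions $\hat b$ and $k\hat b$ and their derivatives are $O((1+|k|)^{-1})$. Each of the three terms of the kernel contains a factor $O(e^{-\max(y,y')})$, and (a) follows.

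By (a) and periodicity, it suffices to prove (b) on a compact set of $(\delta,k,z)$. The regularized determinant $D=\det_2(I-\hK)$ is jointly continuous, analytic in $z$, and zero exactly on $\Sigma(\delta,k)$. Carleman's inequality states that $|D|\,\|(I-\hK)^{-1}\|\le\exp(\frac12+\frac12\|\hK\|_{HS}^2)$ (see \cite[Section XI.6]{DS} and \cite[Chapter 9]{Si} for these facts). Since $D\to1$ as $\re z\to\infty$, its zeros in $z$ are isolated. Given $(\delta_0,k_0,z_0)$, choose a small circle around $z_0$ on which $D\ne0$. For nearby $(\delta,k)$ the number of enclosed zeros $z_l$ is constant. The minimum modulus principle, applied to $D/\prod_l(z-z_l)$, gives $|D|\ge c\prod_l|z-z_l|$ inside the circle. A finite covering completes the proof. \ep

\subsection{Estimates for the Volterra equation}

\begin{lemma}\label{lem:volt}
Let $g$ be a sequence of fields vanishing for $\tau<0$, and let $F=g-\K g$.
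\begin{enumerate}[(a)]
\item For $0<\beta\le1$,
\[
\|g(\tau)\|\le C\beta^{-5q}\max_{s\le\tau}e^{(\lambda+\beta)(\tau-s)}\|F(s)\|.
\]
\item If $g$ is nonzero at only finitely many times, then
\[
\|g(\tau)\|\le C\sup_{3\lambda/4\le\gamma\le7\lambda/8}\ \sup_{s\ge0}\,e^{\gamma(\tau-s)}\|F(s)\|.
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} In (a) we may set $g$ to zero after time $\tau$. So in both cases all transforms converge for $\re z>0$. Write $g=F+\K F+\K^2F+\K^3g$. The first three terms obey the stated bounds by \eqref{Kbound}.

Let $\chi(k)$ have bounded derivatives up to order four. Suppose that $\|(I-\hK)^{-1}\|\le M$ for $k\in\operatorname{supp}\chi$ and $\re z=\gamma$, where $M\ge1$ and $\gamma\ge\lambda_0/4$. By Lemma \ref{lem:res}(a), the kernel of $\chi\hK\,[\hK(I-\hK)^{-1}]\,\hK$ and its derivatives up to order four are bounded there by $CM^5e^{-(y+y')/2}(1+|k|+|z|)^{-3}$. Invert the transform over $k\in\rr$, $|\im z|\le\pi/\delta$, and integrate by parts twice in each variable. This yields a kernel with
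\[
|\mathcal G_{\chi,\gamma}(\tau,X,y,y')|\le\frac{CM^5e^{\gamma\tau}e^{-(y+y')/2}}{(1+X^2)(1+\tau^2)}.
\]
It acts on $F$ by convolution in $(\tau,X)\in\delta\zz\times\rr$, with weight $\delta$ in $\tau$, and integration in $y'$. The result has transform $\chi\hK^3\hat g$ on $\re z=\gamma$, so its Fourier coefficients are $\chi(k)(\K^3g)_k$. Its norm at time $\tau$ is at most $CM^5\sup_se^{\gamma(\tau-s)}\|F(s)\|$.

For (a), take $\chi=1$, $\gamma=\lambda+\beta$ and $M=C\beta^{-q}$. Cauchy's theorem allows us to send $\gamma$ to infinity, which shows that the kernel vanishes for $\tau<0$. Thus only $s\le\tau$ contributes.

For (b), Lemma \ref{lem:res}(b) provides for each $k$ a $\gamma\in[3\lambda/4,7\lambda/8]$ such that the line $\re z=\gamma$ has distance at least $c$ from $\Sigma(\delta,k)$. The inverse is bounded by $C$ on this line. By a Neumann series, this persists on an interval of fixed length around $k$. For large $|k|$ every such $\gamma$ works. Summing over a partition of unity with boundedly many members gives (b). \ep

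\subsection{Independent sheets}

Let $Z_j=(X_j,Y_j)$, $j\le N$, be the sheets present at time zero. Define $\bar Z_j=(\bar X_j,\bar Y_j)$ from the same initial positions and the same Gaussian steps by
\[
\bar X_j(\tau+\delta)=\bar X_j(\tau)+\delta u(h\tau,\bar Y_j(\tau)),\qquad \bar Y_j(\tau+\delta)=|\bar Y_j(\tau)+G_j(\tau)|.
\]
These processes are i.i.d., and $\bar X_j(\tau)$ is uniform and independent of the path $\bar Y_j$. Therefore $\bar\mu_\tau=\frac1n\sum_j\delta_{\bar Z_j(\tau)}$ has mean $m_\tau=u_y(h\tau,y)\dd X\dd y$. The sampling error is
\begin{equation}\label{deff}
f(\tau,X,y)=1-u(h\tau,y)-\frac1n\sum_{j\le N}b(X-\bar X_j(\tau))\one_{\{\bar Y_j(\tau)\ge y\}}.
\end{equation}
We introduce the scales
\[
\bar\tau=\Lambda/\lambda,\qquad\rho=\Lambda^4n^{-1/2},\qquad\ell=h^{1/3},\qquad\theta=\Lambda\ell+n^{-1/8}.
\]

\begin{lemma}\label{lem:event}
On an event $\mathcal E$ whose probability tends to one, the following holds up to time $\bar\tau$.
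\begin{enumerate}[(a)]
\item The initial heights are at most $2\Lambda$. Every sum of consecutive Gaussian steps of a sheet has modulus at most $\ell$. This applies to the initial sheets and to the first $n$ sheets created at any grid point in any step.
\item Every rectangle $P$ of width at most $10$, possibly of infinite height, satisfies
\begin{equation}\label{count}
|\bar\mu_\tau(P)-m_\tau(P)|\le n^{-1/8}m_\tau(P)+n^{-5/6}.
\end{equation}
\item $\|f(\tau)\|\le\rho$. If $p=(X,y)$ and $|p-p'|\le\vartheta$ with $\vartheta\in[1/n,1]$, then $(1+y)^2|f(\tau,p)-f(\tau,p')|\le\rho\vartheta^{1/2}$.
\item $|f(\tau+\delta,i,0)-f(\tau,i,0)|\le\delta\rho$ for all integers $i$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Sample the steps of all potential sheets in (a) in advance. Then (a) follows by a union bound from $N\le e^\Lambda$, \eqref{heat}, and the Gaussian tail bound $2\exp(-\ell^2/(4h\bar\tau))$ for each of $e^{C\Lambda}$ sums. Directly after a reflection a height is at most $\ell$. Splitting a path at its last reflection, we see that (a) implies
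\begin{equation}\label{vertical}
|\bar Y_j(\tau)-Y_j(0)|\le2\ell.
\end{equation}

There are at most $e^{C\Lambda}$ pairs of a time and a rectangle whose corners satisfy $X\in\zz/n$ and $u(h\tau,y)\in\zz/n$. Any rectangle in (b) lies between two of these whose $m_\tau$-measures differ by $O(1/n)$. Bernstein's inequality thus gives, outside an event of probability $e^{C\Lambda-c\Lambda^2}$,
\begin{equation}\label{bern}
|\bar\mu_\tau(P)-m_\tau(P)|\le\Lambda\sqrt{m_\tau(P)/n}+\Lambda^2/n
\end{equation}
for all such $\tau$ and $P$. This implies (b). For $y\le3\Lambda$ it also implies (c), because
\[
f(\tau,X,y)=-\int_0^1(\bar\mu_\tau-m_\tau)\big([X-a,X+a]\times[y,\infty)\big)\dd a.
\]
For $y>3\Lambda-1$ we have $f=1-u$, and (c) follows from \eqref{heat}. The difference in (d) is a sum of independent centered terms bounded by $\delta/n$, with total variance at most $3\delta^2/n$. So (d) follows from Bernstein's inequality as well. \ep

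\section{Existence of unstable modes}\label{sec:modes}

In this section constants are independent of $H$ and of $\delta\in[0,1]$.

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:mode}. Step 1.} Write $s=\sin(k/2)/(k/2)$, and choose the small $k>0$ for which $1-s^2=1/H$. Then $k\sim\sqrt{12/H}$. Let $z=k\zeta$ with $|\zeta-3^{-1/2}|\le1/10$, and note that $r:=kR=(\zeta+\ii U)^{-1}+O(k)$. Suppose that
\begin{equation}\label{ode}
\psi'=P+\ii s^3U'r\psi,\qquad P'=-\ii s^2U'rP-s^3(1-s^2)(U'r)^2\psi,
\end{equation}
with $\psi$ bounded and nonzero, $\psi(0)=0$, and $P$ exponentially decaying. Then $g=\psi'$ is a nonzero element of $L^2$, and in \eqref{symbol} we have $Rv=-\ii sr\psi$. The system \eqref{ode} says that $g=P-s^2U'Rv$ and $P'=-\ii s^2r(g+U'Rv)U'$. Hence $g=\hK g$. Observe that $\psi$ enters the second equation only through the averaging defect $1-s^2=1-\hat b(k)$.

\medskip

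\noindent\textbf{Step 2.} Put $\Theta=\ii\int_0^yU'r$. It is bounded, and $e^\Theta=(\zeta+\ii U)/\zeta+O(k)$. The substitution $\psi=e^{s^3\Theta}\phi$, $P=e^{-s^2\Theta}\Pi$ turns \eqref{ode} into $\phi'=g_1\Pi$, $\Pi'=-H^{-1}g_2(U')^2\phi$, where
\[
g_1=e^{-(s^2+s^3)\Theta}=1+O(U+k),\qquad g_2=s^3r^2e^{(s^2+s^3)\Theta}=\zeta^{-2}+O(k).
\]
The solution with $\phi(\infty)=1$ and $\Pi(\infty)=0$ is determined by
\begin{equation}\label{jost}
\phi(y)=1-\frac1H\int_y^\infty\Big(\int_y^{y'}g_1\Big)g_2(y')\,U'(y')^2\phi(y')\dd y'.
\end{equation}
For $y\ge0$ we have $U'\le Ce^{-2|y-H|}$, so $H^{-1}\int_0^\infty y\,(U')^2\dd y\le C$. Iteration of \eqref{jost} therefore gives a solution that is analytic in $\zeta$ and satisfies $|\phi|\le C$. The corresponding $\Pi$ decays exponentially.

Inserting the bound on $\phi$ into \eqref{jost} gives $|\phi(y)-1|\le C(1+|y-H|)/H$. Since $\int_0^HU\le C$, we also have $H^{-1}\int_0^yg_1=1+O(k+(1+|y-H|)/H)$. Finally, $\int_0^\infty(U')^2\to\frac14\int_\rr\cosh^{-4}=\frac13$. Consequently,
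\[
\phi(0)\longrightarrow1-\frac1{3\zeta^2}\quad\text{as }H\to\infty,
\]
uniformly in $\zeta$ and $\delta$. By Rouch\'e's theorem, for large $H$ and every $\delta$ there is a $\zeta$ in the disk with $\phi(0)=0$. Step 1 gives $k\zeta\in\Sigma(\delta,k)$, so $\lambda_0\ge2k/5$. \ep

\section{Coupling estimates}\label{sec:coupling}

Split the error as $\tilde u-u=w+w^{\rm c}$. Here $w$ is given by \eqref{deff} with $Z_j$ in place of $\bar Z_j$, and $w^{\rm c}$ is the contribution of the created sheets. We now show that $w$ follows the linearized method for as long as it is small.

\begin{proposition}\label{prop:lin}
There is an $\alpha_0>0$ for which the following holds on $\mathcal E$. Let $\tau\le\bar\tau$, and let $A:\{0,\delta,\dots,\tau\}\to[\rho,\alpha_0]$ satisfy $A(r)\le e^{-\lambda_0(s-r)/2}A(s)$ for $r\le s$. If $\|w(s)\|\le A(s)$ for all $s<\tau$, then
\begin{gather}
|w^{\rm c}(s,X,y)|\le CA(s)\one_{\{y\le3\ell\}},\quad s\le\tau,\label{wall}\\
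\|w(\tau)-\K w(\tau)-f(\tau)\|\le CA(\tau)\,(A(\tau)+\theta)^{1/2}.\label{remainder}
\end{gather}
\end{proposition}

\noindent\textbf{Proof.} We repeatedly use $\delta\sum_{r<s}(1+s-r)A(r)\le CA(s)$. Put $(\xi_j,\eta_j)=Z_j-\bar Z_j$. Call an initial sheet \textit{high} if $Y_j(0)>10\ell$, and \textit{low} otherwise. The \textit{mass} of a set of sheets is its cardinality divided by $n$.

\medskip

\noindent\textbf{Step 1.} Let $M(s)$ be the largest total mass created at a single grid point up to time $s$. We prove by induction on $s\le\tau$ that $M(s)\le BA(s)$, and that all created sheets lie below height $3\ell$ and within horizontal distance $1$ of their birthplace. The constant $B$ is chosen below, and $\alpha_0$ after it. In this step only the constants $C_B$ depend on $B$.

The claim is trivial for $s=0$. Assume it at all times $r<s$. At those times $|w^{\rm c}|\le4BA(r)\one_{\{y\le3\ell\}}$, and therefore
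\begin{equation}\label{vbounds}
|Vw^{\rm c}|\le C_B\ell A(r),\qquad|V(\tilde u-u)|\le\min\big(3A(r),\,C_BA(r)y\big).
\end{equation}
In particular, operation (i) keeps heights nonnegative. Reflection is $1$-Lipschitz, so \eqref{vbounds} and \eqref{vertical} give, for $r\le s$,
\begin{equation}\label{etaj}
|\eta_j(r)|\le\min\big(CA(r),\,C_BA(r)(Y_j(0)+\ell)\big).
\end{equation}
Thus high sheets stay above $3\ell$, and neither they nor their independent copies are reflected. Since $u$ is Lipschitz in $y$, the horizontal velocities of $Z_j$ and $\bar Z_j$ at a time $r<s$ differ by at most $CA(r)$ for high sheets and $C_BA(r)$ for low ones. The same bounds follow for $|\xi_j(r)|$, $r\le s$.

Next we bound the change of the slip $s_i$ caused by operation (i) at a time $r<s$, writing $A=A(r)$. For the independent sheets this change would be at most $\delta\rho$, by Lemma \ref{lem:event}(d). To compare, we use
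\begin{equation}\label{mixed}
|b(X-d-d')-b(X-d)-b(X-d')+b(X)|\le2\min(|d|,|d'|).
\end{equation}
The left-hand side vanishes unless $X$ is within $|d|+|d'|$ of $\{-1,0,1\}$. For each initial sheet within distance $4$ of $i$, first replace its horizontal velocity by $u(hr,\bar Y_j)$. Then apply \eqref{mixed} with $d=\xi_j$ and $d'=\delta u(hr,\bar Y_j)$, and count sheets by \eqref{count}. Note that $n^{-5/6}\le An^{-1/3}$. The resulting error is at most
\[
C\delta A+C\min(A,\delta)(A+\delta)\le C\delta A
\]
for the high sheets. For the low ones, whose copies lie below $12\ell$, it is at most $C_B\delta A(\ell+n^{-1/3})$. Created sheets have horizontal speed at most $C_B(\ell+A)$, so they contribute at most $C_B\delta A(\ell+A)$. For small $\alpha_0$ and $h$ the total change is thus at most $C\delta A(r)$.

Operation (ii) lowers $|s_i|$ by exactly the mass created at $i$, and (iii) does not change $s_i$. Initially $|s_i|\le\rho$. Hence $M(s)\le\rho+C\delta\sum_{r<s}A(r)\le CA(s)$, and we take this last constant as $B$. In particular $M(s)\le1$, so Lemma \ref{lem:event}(a) covers all created sheets. By \eqref{vbounds}, the maximal height $Y^*$ of such a sheet obeys $Y^*\le2\ell+C_B\alpha_0Y^*$, whence $Y^*\le3\ell$. Its horizontal displacement is at most $C_B(\ell\bar\tau+\alpha_0)\le1$. This closes the induction and proves \eqref{wall}. With $B$ fixed, we have also shown that
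\begin{equation}\label{displ}
|\xi_j(s)|+|\eta_j(s)|\le CA(s)\ \text{ for all }j\le N,\qquad|\eta_j(s)|\le C\ell A(s)\ \text{ for low }j.
\end{equation}

\smallskip

\noindent\textbf{Step 2.} Set $\vartheta=A(\tau)+\theta$ and $a(s)=A(s)\vartheta^{1/2}$. At a time $s\le\tau$, call a quantity \textit{negligible} if it is $O(a(s)(1+y)^{-2})$. Call a field \textit{flat} if its increments over distances at most $\vartheta$ are negligible. By Lemma \ref{lem:event}(c), $f(s)$ is flat. Since $\vartheta\ge n^{-1/8}$ and $A\ge\rho$, the quantities
\begin{equation}\label{negl}
\vartheta^{-1}n^{-5/6}\quad\text{and}\quad A(s)\Lambda\vartheta^{-2}n^{-5/6}
\end{equation}
are negligible for $y\le3\Lambda$. They will absorb the additive errors in \eqref{count}. Write $w=f+I_1+I_2$ with
\begin{align*}
I_1&=-\frac1n\sum_{j\le N}\big(b(X-X_j)-b(X-\bar X_j)\big)\one_{\{Y_j\ge y\}},\\
I_2&=-\frac1n\sum_{j\le N}b(X-\bar X_j)\big(\one_{\{Y_j\ge y\}}-\one_{\{\bar Y_j\ge y\}}\big).
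\end{align*}
From \eqref{xieta} we get $|\xi_w(s)|\le CA(s)$ and $|\eta_w(s)|\le CA(s)\min(1,y)$. For $y>3\Lambda-1$ the sums $I_1$ and $I_2$ vanish, and both terms of $\K w(s)$ are $O(A(s)e^{-y})$, hence negligible. We may therefore assume $y\le3\Lambda$.

Change $X$ by at most $\vartheta$. By \eqref{mixed}, \eqref{displ} and \eqref{count}, $I_1$ changes by at most $CA(s)(\vartheta e^{-y}+n^{-5/6})$. Only sheets with $|\bar Y_j-y|\le CA(s)$ enter $I_2$, so $I_2$ changes by at most $C\vartheta(A(s)e^{-y}+n^{-5/6})$. Thus $w(s)$ is flat in $X$. It follows that $Vw(s)$ varies by $O(a(s))$ over distances $\vartheta$, in both variables. The shear in $S_r$ stretches distances by at most $1+Cr$, so the same is true of $\eta_w(s)$.

For $r\le s$, the bounds \eqref{heat}, \eqref{vertical} and \eqref{displ} give
\begin{equation}\label{path}
\bar Z_j(r),\ Z_j(r)=\big(\bar X_j(s)-(s-r)U(\bar Y_j(s)),\,\bar Y_j(s)\big)+O(\vartheta).
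\end{equation}
For a high sheet, $\eta_j(s)=\delta\sum_{r<s}V(w+w^{\rm c})(r,Z_j(r))$. Comparing with \eqref{xieta} by means of \eqref{vbounds} and \eqref{path}, we obtain
\begin{equation}\label{etaapprox}
\eta_j(s)=\eta_w(s,\bar Z_j(s))+O(a(s)).
\end{equation}
This holds for low sheets too, since for them $\eta_j(s)$ and $\eta_w(s,\bar Z_j(s))$ are both $O(\ell A(s))$.

\medskip

\noindent\textbf{Step 3.} We claim that $I_2+U'\,b*\eta_w$ is negligible at every time $s\le\tau$. Cut $[X-1,X+1]$ into intervals $J$ with lengths in $[\vartheta/2,\vartheta]$. Pick $X_J\in J$ and put $\eta_J=\eta_w(s,X_J,y)$. If $\bar X_j\in J$, then
\[
\one_{\{\bar Y_j\ge y-\eta_J+Ca(s)\}}\le\one_{\{Y_j\ge y\}}\le\one_{\{\bar Y_j\ge y-\eta_J-Ca(s)\}}.
\]
Indeed, this is clear if $|\bar Y_j-y|>\max(|\eta_j|,|\eta_J|)$. Otherwise $\bar Z_j$ is within $C\vartheta$ of $(X_J,y)$, and \eqref{etaapprox} gives $\eta_j=\eta_J+O(a(s))$. As $y-\eta_J\ge0$, we deduce from \eqref{count} and \eqref{heat} that
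\[
\frac1n\sum_{j:\,\bar X_j\in J}\big(\one_{\{Y_j\ge y\}}-\one_{\{\bar Y_j\ge y\}}\big)=|J|\,U'(y)\,\eta_J+O\big(|J|e^{-y}a(s)+n^{-5/6}\big).
\]
Multiply by $b(X-X_J)$ and sum over the $O(1/\vartheta)$ intervals. The left-hand side then differs from $-I_2$ by $O(\vartheta(A(s)e^{-y}+n^{-5/6}))$. The main term is a Riemann sum for $U'\,b*\eta_w$, with error $O(e^{-y}a(s))$. The claim follows from \eqref{negl}.

\medskip

\noindent\textbf{Step 4.} By Steps 2 and 3, $I_2$ is flat. Changing $y$ by at most $\vartheta$ changes $I_1$ by at most $CA(s)(\vartheta e^{-y}+n^{-5/6})$, again by \eqref{displ} and \eqref{count}. So $w(s)$ is flat in both variables, and $\xi_w(s)$ varies by $O(a(s))$ over distances $\vartheta$. For a high sheet, Taylor's formula, \eqref{path} and \eqref{etaapprox} now yield
\begin{align*}
\xi_j(s)&=\delta\sum_{r<s}\big(w(r,Z_j(r))+u(hr,Y_j(r))-u(hr,\bar Y_j(r))\big)\\
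&=\xi_w(s,\bar Z_j(s))+O(a(s)).
\end{align*}
Among the sheets with $|\bar X_j-X|\le2$, consider those that are low and have $\bar Y_j\ge y-1$, those with $|\bar Y_j-y|\le CA(s)$, and those for which $X-\bar X_j$ is within $CA(s)$ of $\{-1,0,1\}$. Their mass is $O(\vartheta e^{-y}+n^{-5/6})$, and each contributes $O(A(s)/n)$. Hence, up to a negligible error,
\[
I_1=\int_{\{y'\ge y\}}b'(X-X')\,\xi_w(s,X',y')\,\bar\mu_s(\mathrm dX',\mathrm dy').
\]
Cut $[X-1,X]\times[y,3\Lambda]$ and $[X,X+1]\times[y,3\Lambda]$ into $O(\Lambda\vartheta^{-2})$ rectangles of diameter at most $\vartheta$, and apply \eqref{count} to each. Replacing $\bar\mu_s$ by $U'(y')\dd X'\dd y'$ costs
\[
O\big(e^{-y}a(s)+A(s)\Lambda\vartheta^{-2}n^{-5/6}+A(s)e^{-3\Lambda}\big),
\]
which is negligible. So $I_1$ and $I_2$ agree with the two terms of \eqref{defK} up to negligible errors. At $s=\tau$ this is \eqref{remainder}. \ep

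\section{Identification of the breakdown time}\label{sec:time}

Define $W$ recursively by $W=\K W+f$ for $\tau\ge0$, and put $E(\tau)=n^{-1/2}e^{\lambda\tau}$ and $Q=5q+5$. We first check that the sampling error excites the fastest modes.

\begin{proposition}\label{prop:W}
On $\mathcal E$ we have $\|W(\tau)\|\le\Lambda^QE(\tau)$ for $\tau\le\bar\tau$. For every deterministic time $\tau'\in[(4\lambda)^{-1}\log n,\bar\tau]$, with probability tending to one,
\[
\max_{\tau\le\tau'}\|W(\tau)\|_2\ge\Lambda^{-Q}E(\tau').
\]
\end{proposition}

\noindent\textbf{Proof. Step 1.} The upper bound is Lemma \ref{lem:volt}(a) with $\beta=1/\Lambda$. For the lower bound, choose $z_0\in\Sigma(\delta,k_0)$ with $\re z_0=\lambda$ and $|k_0|+|z_0|\le C$. Since $1\le\|\hK(k_0,z_0)\|\le C|k_0|\hat b(k_0)$, both $|k_0|$ and $\hat b(k_0)$ are at least $c$. By complex conjugation we may take $k_0>0$.

Let $\mathcal J=\{k\in2\pi\zz/L:|k-k_0|\le c\Lambda^{-q}\}$, so that $|\mathcal J|\ge cL\Lambda^{-q}\to\infty$. A unit null vector of $I-\hK(k_0,z_0)$ is mapped by $I-\hK(k,z_0)$ to a vector of norm $O(|k-k_0|)$. Lemma \ref{lem:res}(b) therefore provides, for each $k\in\mathcal J$, a point $z_k\in\Sigma(\delta,k)$ with $|z_k-z_0|\le1/\Lambda$.

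Let $\phi_k$ be a unit vector fixed by the transpose of $\hK(k,z_k)$, and let $\Phi_k(y)=\int_0^y\phi_k$. Lemma \ref{lem:res}(a) gives $|\phi_k|\le Ce^{-y/2}$. The operators $\hK$ are compact and depend continuously on parameters that range over a compact set. So the $\phi_k$ lie in a fixed compact subset of the unit sphere of $L^2$, and consequently
\begin{equation}\label{nondeg}
\int_0^\infty|\Phi_k|^2U'\dd y\ge c.
\end{equation}

\smallskip

\noindent\textbf{Step 2.} For $g=W\one_{[0,\tau']}$ we have $g-\K g=f\one_{[0,\tau']}-\one_{(\tau',\infty)}\K g$. Transform this identity at $(k,z_k)$ and integrate it against $\phi_k$. The left-hand side vanishes. By \eqref{deff}, the term with $f$ becomes $-\hat b(k)N^{-1/2}\Xi_k$, where
\[
\Xi_k=\frac1{\sqrt N}\sum_{j\le N}e^{-\ii kX_j(0)}\Gamma_{k,j},\qquad
\Gamma_{k,j}=\delta\sum_{0\le\tau\le\tau'}e^{-z_k\tau-\ii k(\bar X_j(\tau)-X_j(0))}\Phi_k(\bar Y_j(\tau)).
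\]
As in \eqref{Kbound}, $\|(\K g)_k(\tau)\|_{L^2}\le C(1+\tau)\,\delta\sum_{s\le\tau'}\|W_k(s)\|_{L^2}$. Summing over $\tau>\tau'$ gives
\[
N^{-1/2}|\Xi_k|\le C\Lambda e^{-\lambda\tau'}\,\delta\sum_{s\le\tau'}\|W_k(s)\|_{L^2}.
\]
By Minkowski's inequality and Parseval's identity,
\begin{equation}\label{dual}
\Big(\frac1N\sum_{k\in\mathcal J}|\Xi_k|^2\Big)^{1/2}\le C\Lambda^2e^{-\lambda\tau'}\max_{s\le\tau'}\|W(s)\|_2.
\end{equation}

\smallskip

\noindent\textbf{Step 3.} The variables $\Gamma_{k,j}$ are bounded functions of the path $\bar Y_j$, and hence independent of $X_j(0)$. Since $\E|\bar Y_j(\tau)-Y_j(0)|^2\le2h\tau$ and $\tau'\to\infty$, the difference
\[
\Gamma_{k,j}-\frac{\delta\,\Phi_k(Y_j(0))}{1-e^{-\delta(z_k+\ii kU(Y_j(0)))}}
\]
tends to zero in mean square, uniformly in $k$. The denominator has modulus at most $C\delta$. By \eqref{nondeg}, $\E|\Xi_k|^2=\E|\Gamma_{k,1}|^2\ge c$.

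Put $\gamma_k=e^{-\ii kX_1(0)}\Gamma_{k,1}$. Because $X_1(0)$ is uniform, $\E\gamma_k=\E\gamma_k\gamma_{k'}=\E\gamma_k\overline{\gamma_{k'}}=0$ for distinct $k,k'\in\mathcal J$. Expanding the fourth moments shows that $|\Xi_k|^2$ has variance $O(1)$, and that its covariance with $|\Xi_{k'}|^2$ is $O(1/N)$. By Chebyshev's inequality, $\sum_{\mathcal J}|\Xi_k|^2\ge c|\mathcal J|$ with probability tending to one. Since $|\mathcal J|/N\ge c\Lambda^{-q}/n$, the lower bound follows from \eqref{dual}. \ep

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:div}. Step 1.} Let $\tau_1$ be the first time with $E(\tau_1)\ge\Lambda^Q$, and let $\tau_2$ be the last time with $E(\tau_2)\le\Lambda^{-6Q}$. We work on the intersection of $\mathcal E$ with the events of Proposition \ref{prop:W} for $\tau'=\tau_1$ and $\tau'=\tau_2$. Fix a small $\alpha\in(0,1)$. In Steps 1 and 2 constants do not depend on $\alpha$. Let $\tau_*$ be the first time at which $\|W\|\ge\alpha$. Then $0<\tau_*\le\tau_1$, and
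\begin{equation}\label{slow}
\rho\,e^{7\lambda\tau_*/8}\le C\Lambda^{4+Q}n^{-1/16}\le\alpha
\end{equation}
for small $h$. We claim that, for some constant $C_1\ge1$,
\begin{equation}\label{envelope}
\|W(\tau)\|\le C_1\alpha\,e^{-3\lambda(\tau_*-\tau)/4},\quad\tau\le\tau_*.
\end{equation}

Let $g=W\one_{[0,\tau_*)}$ and $D=\max_{\tau<\tau_*}e^{3\lambda(\tau_*-\tau)/4}\|W(\tau)\|$. For $s<\tau_*$, the geometric mean of the two bounds on $\|g(s)\|$ is $\sqrt{\alpha D}\,e^{-3\lambda(\tau_*-s)/8}$. So \eqref{Kbound} gives
\[
\|\K g(\tau)\|\le C(1+\tau-\tau_*)\sqrt{\alpha D},\quad\tau\ge\tau_*.
\]
The sequence $g-\K g$ equals $f$ on $[0,\tau_*)$ and $-\K g$ from $\tau_*$ on. Lemma \ref{lem:volt}(b) and \eqref{slow} yield $D\le C(\alpha+\sqrt{\alpha D})$, that is, $D\le C\alpha$. Also $\|W(\tau_*)\|\le\rho+\|\K g(\tau_*)\|\le C\alpha$. This proves \eqref{envelope}.

\medskip

\noindent\textbf{Step 2.} For $\tau\le\tau_*$ set
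\[
A(\tau)=2\min\big(C_1\alpha\,e^{-3\lambda(\tau_*-\tau)/4},\ \Lambda^QE(\tau)\big).
\]
Then $\|W\|\le A/2$ and $A(s)\le e^{-3\lambda(\tau-s)/4}A(\tau)$ for $s\le\tau$. Moreover $A\ge\rho$ by \eqref{slow}, and $A\le\alpha_0$ if $\alpha$ is small. We show by induction that $\|w\|\le A$ up to time $\tau_*$.

Suppose this holds before time $\tau$. By Proposition \ref{prop:lin}, up to time $\tau$ we can write $(I-\K)(w-W)=F_1+F_2$ with $\|F_1\|\le CA^{3/2}$ and $\|F_2\|\le C\theta^{1/2}\Lambda^QE$. Apply Lemma \ref{lem:volt}(a) separately to the solutions with these two right-hand sides, taking $\beta=\min(1,\lambda_0/8)$ for $F_1$ and $\beta=1/\Lambda$ for $F_2$. Since $A^{3/2}$ grows at rate at least $9\lambda/8$, we get
\begin{equation}\label{compare}
\|w(\tau)-W(\tau)\|\le CA(\tau)^{3/2}+\Lambda^{2Q}\theta^{1/2}E(\tau).
\end{equation}
We have $E(\tau)\le C\Lambda^Qe^{-\lambda(\tau_*-\tau)}$ and $\Lambda^{3Q}\theta^{1/2}\to0$. So the last term is $o(1)$ times each of the two expressions in the definition of $A$. For small $\alpha$, and then small $h$, the right-hand side of \eqref{compare} is at most $A(\tau)/(4C_1)$. This closes the induction. It also shows that $\|w(\tau_*)\|\ge\alpha/2$.

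\medskip

\noindent\textbf{Step 3.} Put $\epsilon=\alpha^2$, and suppose that $T_\epsilon>h\tau_*$. By \eqref{wall}, for $s\le\tau_*$ and $y>3\ell$ we then have $|w(s)|\le\min(\alpha^2,A(s))\le\alpha A(s)^{1/2}$. Now \eqref{Kbound} and \eqref{remainder} give
\[
\alpha/2\le\|w(\tau_*)\|\le C\alpha^{3/2}+C(\ell+\rho+\theta^{1/2}),
\]
with $C$ independent of $\alpha$. This is false once $\alpha$ is fixed small enough and $h$ is small. Hence $T_\epsilon\le h\tau_*\le h\tau_1$. On the other hand, \eqref{wall} and Step 2 give
\begin{equation}\label{upper}
\sup_{X,y}|\tilde u-u|\le C\Lambda^QE(\tau),\quad\tau\le\tau_*,
\end{equation}
so $E(T_\epsilon/h)\ge c\Lambda^{-Q}$. The two bounds together are \eqref{breakdown}.

\medskip

\noindent\textbf{Step 4.} The last inequality shows that $h\tau_2<T_\epsilon$. By Proposition \ref{prop:W}, there is a $\tau\le\tau_2$ with $\|W(\tau)\|_2\ge c\Lambda^{-7Q}$. At that time $A(\tau)\le2\Lambda^{-5Q}$. From \eqref{compare} and \eqref{wall},
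\[
\|\tilde u-u-W\|_2\le C\big(\Lambda^{-15Q/2}+\theta^{1/2}+\ell^{1/2}\big)=o(\Lambda^{-7Q}).
\]
Since $|\tilde u-u|\le1$ at that time, and $L^{-1}\mathrm dX=\mathrm dx$, the $L^1$ error is at least $\|\tilde u-u\|_2^2\ge c\Lambda^{-14Q}$. This proves \eqref{L1}. \ep

\section{Convergence of the rank-based method}\label{sec:conv}

We return to the variables $t$ and $x$. Constants now depend on $u$ and $T$. In Crocco variables the equations \eqref{prandtl} read
\begin{equation}\label{crocco}
\omega_t+a\omega_x=\omega^2\omega_{aa},\qquad\omega_a|_{a=0}=0,\qquad\omega|_{a=1}=0
\end{equation}
(see \cite[Chapter 4]{OS}). Since $\omega=-\int_a^1\omega_a$ and $\omega_{xa}$ is bounded, we have $|\omega_x|\le C\omega$.

Call a distribution function $F$ on $[0,\infty)$ \textit{admissible} if it has a positive continuous density that vanishes at infinity. Its shear $\omega[F]=F'\circ F^{-1}$ extends continuously to $[0,1]$ and vanishes only at $1$. Let $\mathcal H_sF$ be the heat flow at time $s$ of the odd extension of $F$. For a family $(F_i)$ of distribution functions with quantile functions $q_i$, let $\mathcal AF_i$ be the distribution function with quantile function
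\begin{equation}\label{defA}
\mathcal Aq_i(a)=(1-a)q_i(a)+aq_{i-1}(a)+\int_0^a(q_i-q_{i-1}).
\end{equation}
We have $\mathrm d(\mathcal Aq_i)=(1-a)\dd q_i+a\dd q_{i-1}$. So on empirical distribution functions $\mathcal A$ is the rule \eqref{gaprule}. It also preserves admissibility, with
\begin{equation}\label{harmonic}
\frac1{\omega[\mathcal AF_i]}=\frac{1-a}{\omega[F_i]}+\frac a{\omega[F_{i-1}]}.
\end{equation}

\smallskip

\noindent\textbf{Proof of Theorem \ref{thm:conv}. Step 1.} Let $\hat F_i^m$ be the empirical distribution function of the heights above $ih$ after $m$ steps. Put $F_i^0=u(0,ih,\cdot)$ and $F_i^{m+1}=\mathcal H_h\mathcal A\hat F_i^m$. These functions are admissible. Given the past, $\hat F_i^m$ is the empirical distribution function of $n$ independent heights, and its mean is $F_i^m$. Let $\varrho=h^{9/2}$, so that $n\varrho^2=1/h$. Hoeffding's inequality at the points where $F_i^m\in\frac\varrho2\zz$ shows that, with probability tending to one,
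\begin{equation}\label{hoeffding}
\|\hat F_i^m-F_i^m\|_\infty\le\varrho\quad\text{for all }i\text{ and }mh\le T.
\end{equation}
With probability tending to one, all initial heights are at most $C\log(1/h)$ and all Gaussian steps have modulus at most $h^{1/3}$. The rule \eqref{gaprule} preserves $\sum_iy_{i,n}$, so all heights then stay below $Ch^{-5/3}$. Hence $F_i^m(h^{-2})\ge1-\varrho$. We work on the intersection of these events.

We will prove by induction that
\begin{equation}\label{induction}
\big|\omega[F_i^m](a)-\omega(mh,ih,a)\big|\le e_m(2-a),\qquad e_m=C_2h(1+C_3h)^m,
\end{equation}
where $C_2=1+\sup|\omega_x|$ and $C_3$ is a large constant. For small $h$ we have $h\le e_m\le1$, and the constants below use only these bounds on $e_m$. The case $m=0$ is trivial. Assume \eqref{induction} for some $m$, and omit the superscript $m$.

\medskip

\noindent\textbf{Step 2.} We claim that
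\begin{equation}\label{advect}
\big|\omega[\mathcal AF_i](a)-\omega(mh,ih-ah,a)\big|<e'(2-a),\qquad e':=(1+Ch)e_m.
\end{equation}
Put $p=\omega(mh,ih,a)$, $p'=\omega(mh,ih-h,a)$, $\bar p=(1-a)p+ap'$ and $d=e_m(2-a)$. Then $\bar p=\omega(mh,ih-ah,a)+O(h^2)$ and $|p-p'|\le Ch\min(p,p')$. By \eqref{harmonic}, $\omega[\mathcal AF_i]$ is a harmonic mean, so it is at most $\bar p+d$. If $\min(p,p')\le2d$, it is at least $\min(p,p')-d\ge\bar p-d-Chd$. Otherwise it is at least the harmonic mean of $p-d$ and $p'-d$, which equals
\[
\bar p-d-\frac{a(1-a)(p-p')^2}{(1-a)p'+ap-d}\ge\bar p-d-Ch^2.
\]
This proves \eqref{advect}.

\medskip

\noindent\textbf{Step 3.} For $0\le s\le h$ let
\[
\Omega_1(s,a)=\omega[\mathcal H_s\mathcal AF_i](a),\qquad\Omega_2(s,a)=\omega(mh+s,ih-a(h-s),a).
\]
Both functions are continuous on $[0,h]\times[0,1]$, are bounded by $C$, and vanish at $a=1$. For $s>0$ and $a<1$, the heat equation gives $\partial_s\Omega_1=\Omega_1^2\partial_a^2\Omega_1$ and $\partial_a\Omega_1(s,0)=0$. By \eqref{crocco}, $\partial_s\Omega_2=\Omega_2^2\partial_a^2\Omega_2+O(h)$ and $|\partial_a\Omega_2(s,0)|<C_2h$. Thus $\Omega=\Omega_1-\Omega_2$ satisfies
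\[
|\partial_s\Omega-\Omega_1^2\partial_a^2\Omega|\le C_4(|\Omega|+h),\qquad|\partial_a\Omega(s,0)|<e'.
\]
By \eqref{advect}, the two functions $\pm\Omega-e'\exp(3C_4s)(2-a)$ are negative at $s=0$. Suppose that one of them reaches zero, and consider the first time this happens. It cannot happen at $a=1$. Nor can it happen at $a=0$, where the derivative in $a$ is positive. At an interior point we would have $\pm\partial_a^2\Omega\le0$ and $|\Omega|\ge h$, so that $3C_4|\Omega|\le\pm\partial_s\Omega\le2C_4|\Omega|$, which is impossible. Hence $F^*:=\mathcal H_h\mathcal AF_i$ satisfies
\begin{equation}\label{diffuse}
\big|\omega[F^*](a)-\omega(mh+h,ih,a)\big|\le(1+Ch)e_m(2-a).
\end{equation}

\smallskip

\noindent\textbf{Step 4.} It remains to account for the sampling error. Let $\hat q_i$ be the quantile function of $\hat F_i$, and extend quantile functions by zero to $a\le0$. For $a\le1-2\varrho$, \eqref{hoeffding} gives $q_i(a-\varrho)\le\hat q_i(a)\le q_i(a+\varrho)\le h^{-2}$. Inserting this into \eqref{defA}, we find
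\[
\mathcal Aq_i(a-\varrho)-3\varrho h^{-2}\le\mathcal A\hat q_i(a)\le\mathcal Aq_i(a+\varrho)+3\varrho h^{-2}.
\]
By \eqref{advect}, $\mathcal AF_i$ is Lipschitz with constant $C$. Therefore $\|\mathcal A\hat F_i-\mathcal AF_i\|_\infty\le Ch^{5/2}$. Applying $\mathcal H_h$ gives
\[
\|F_i^{m+1}-F^*\|_\infty\le Ch^{5/2},\qquad\|(F_i^{m+1}-F^*)'\|_\infty\le Ch^2.
\]
So if $a=F_i^{m+1}(y)$ and $a^*=F^*(y)$, then $|a-a^*|\le Ch^{5/2}$ and $\omega[F_i^{m+1}](a)=\omega[F^*](a^*)+O(h^2)$. Since $\omega$ is Lipschitz in $a$ and $e_m\ge h$, \eqref{diffuse} yields \eqref{induction} for $m+1$.

\medskip

\noindent\textbf{Step 5.} Let $q$ be the quantile function of $F_i^m$, and let $q^u$ be that of $u(mh,ih,\cdot)$. Their derivatives are $1/\omega[F_i^m]$ and $1/\omega$. We have $e_m\le Ch$, and $\omega$ is comparable to $1-a$. So for $1-a\ge C_5h$, with $C_5$ large, \eqref{induction} gives
\[
|q(a)-q^u(a)|\le\int_0^a\frac{Ch}{(1-a')^2}\dd a'\le\frac{Ch}{1-a}\le1.
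\]
Because $|\partial_y\log(1-u)|\le C$, we have $u_y\le C(1-a)$ between $q(a)$ and $q^u(a)$. It follows that $|u(mh,ih,q(a))-a|\le Ch$. Monotonicity covers the remaining values of $a$, so $\|F_i^m-u(mh,ih,\cdot)\|_\infty\le Ch$. Finally, $\tilde u(mh,ih,\cdot)$ is the left-continuous version of $\hat F_i^m$, and \eqref{hoeffding} completes the proof. \ep

\end{document}
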